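# RAPIDLY DECAYING SOLUTIONS TO THE NONLINEAR SCHRÖDINGER EQUATION: MATRIX TRIPLETS AND ALGEBRAIC INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

**Abstract**: The solutions to the focusing nonlinear Schrödinger equation obtained from matrix triplets are known to be elementary and rapidly decaying. A converse is proved. Any other solution in the Schwartz class satisfies, at large times, no algebraic differential equation in $x$ of a prescribed order and degree. No assumption is made on bound states or spectral singularities. If such a solution is real analytic, every algebraic partial differential equation it satisfies is a consequence of the nonlinear Schrödinger equation. Finitely many such analytic solutions, with all their $x$-derivatives, are algebraically independent unless two of them are related by a Darboux transformation.

## 1. INTRODUCTION

In this paper we determine which rapidly decaying solutions to the focusing nonlinear Schrödinger (NLS) equation
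$$iu_t+u_{xx}+2|u|^2u=0\tag{1}$$
can be written in closed form. We use an asterisk for complex conjugation and a dagger for the matrix adjoint, and we put $q=u$ and $r=u^*$. The inverse scattering transform [1,11,24] treats (1) as the compatibility condition for $\Phi_x=X\Phi$ and $\Phi_t=Y\Phi$, where
$$X=\begin{bmatrix}-i\lambda&q\\-r&i\lambda\end{bmatrix},\qquad 
Y=\begin{bmatrix}-2i\lambda^2+iqr&2\lambda q+iq_x\\-2\lambda r+ir_x&2i\lambda^2-iqr\end{bmatrix}.\tag{2}$$

Aktosun, Busse, Demontis, and van der Mee [2,3] start with a minimal triplet $(A,B,C)$ of sizes $p\times p$, $p\times1$, $1\times p$, where $A$ and $-A^\dagger$ have no common eigenvalue. They solve $QA+A^\dagger Q=C^\dagger C$ and $AN+NA^\dagger=BB^\dagger$, and they show that
$$u(x,t)=-2B^\dagger\left[e^{2A^\dagger x-4i(A^\dagger)^2t}+Qe^{-2Ax-4iA^2t}N\right]^{-1}C^\dagger\tag{3}$$
solves (1), is analytic on the $xt$-plane, and decays exponentially in $x$. We call these solutions, together with $u=0$, *triplet solutions*. They are rational in $x$, $t$, and finitely many exponentials.

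That result leaves open whether other formulas, possibly using higher transcendental functions, give further rapidly decaying solutions. We show that they do not if the functions used satisfy algebraic differential equations. This class contains the elementary, hypergeometric, elliptic, theta, and Painlevé functions. It is closed under algebraic operations, composition, inversion, differentiation, and integration [18].

The closest earlier result known to us is due to Yagasaki [21,22]. Under hypotheses on the analytic form of the potential near infinity, he shows that $\Phi_x=X\Phi$ is solvable by quadratures for all nonzero $\lambda$ only if the potential is reflectionless. That concerns the linear system for a given potential. Our results concern the solution to (1) itself, and they allow arbitrary algebraic differential equations. Comparable transcendence and independence theorems are known for the Painlevé equations [7,17]. Some decay assumption is needed, because Bilman, Ling, and Miller [6] found a solution of finite mass that satisfies an ordinary differential equation of Painlevé type at every time.

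Our proof uses the behavior of $u$ at large times. The leading term goes back to [23], and the focusing case without spectral singularities is treated in [8]. Expansions to all orders are given in [9] for the defocusing equation and in [13] for small data. We derive the expansion we need without those restrictions. Since the expansion contains $\log t$, it remains a formal solution when $\log t$ is shifted by a constant. A large shift produces a caustic. There the expansion reduces to a divergent Painlevé series whose parameter varies along the caustic, and that series satisfies no algebraic differential equation in its parameter.

The results are stated in Section 2 and proved in Sections 3–5. Examples are given in Section 6.

## 2. MAIN RESULTS

By a *Schwartz solution* we mean a solution to (1) that is a smooth function of $t\in\mathbf R$ with values in the Schwartz class. Every Schwartz initial profile yields exactly one such solution.

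We say that $u$ satisfies a *relation of complexity $m$* at time $t$ on an open interval if some nonzero polynomial of degree at most $m$ in
$$x,\ u,\ u^*,\ u_x,\ u_x^*,\ \dots,\ \partial_x^mu,\ \partial_x^mu^*\tag{4}$$
vanishes on that interval. The complex coefficients of the polynomial may depend on $t$ and on the interval in any manner.

**Theorem 1.** *Let $u$ be a Schwartz solution to (1). Then:*

(i) *If $u$ is a triplet solution, there is an $m$ such that $u$ satisfies a relation of complexity $m$ on $\mathbf R$ at every time.*

(ii) *Otherwise, for every $m$ there are a nonempty open interval $I_m$ and a time $t_m$ with the following property. At each $t\ge t_m$, the solution satisfies no relation of complexity $m$ on any subinterval of $\{x:\ x/(2t)\in I_m\}$.*

For solutions that are real analytic on the $xt$-plane, as those in (3) are, the conclusion can be localized anywhere.

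**Theorem 2.** *Let $u$ be an analytic Schwartz solution that is not a triplet solution. Then:*

(i) *For all $t$ outside a countable set, $u$ satisfies no relation of any complexity on any interval.*

(ii) *Any polynomial equation among $x$, $t$, $u$, $u^*$, and their partial derivatives that holds on an open set is a consequence of (1) and its conjugate.*

Thus, an analytic Schwartz solution is given by (3) as soon as $u$, or merely $|u|$ or $\mathrm{Re}\,u$, has a closed form in the sense of Section 1 on some open set.

We next compare different solutions. We call $u_1$ and $u_2$ *Darboux equivalent* if there is a nonzero $2\times2$ matrix $T(x,t,\lambda)$, polynomial in $\lambda$, such that
$$T_x=X_2T-TX_1,\qquad T_t=Y_2T-TY_1,\tag{5}$$
where $X_j$ and $Y_j$ correspond to $u_j$. Let $b_j$ be the scattering coefficient of $u_j$ defined in (6) below.

**Theorem 3.** *Let $u_1,\dots,u_n$ be analytic Schwartz solutions. Then:*

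(i) *The functions $u_j$ and $u_j^*$ and all their $x$-derivatives are algebraically independent over $\mathbf C(x,t)$ if and only if no $u_j$ is a triplet solution and no two of them are Darboux equivalent.*

(ii) *If $u_1$ and $u_2$ are Darboux equivalent, then $b_2$ equals $b_1$ times a rational function of modulus one on $\mathbf R$.*

## 3. THE EXPANSION AT LARGE TIMES

We recall some standard facts [1,11]. Let $\theta=\lambda x+2\lambda^2t$, $\sigma_3=\mathrm{diag}\{1,-1\}$, and $(f_1,f_2)^\perp=(f_2^*,-f_1^*)$. There are column vectors $\varphi$ and $\psi$ such that $e^{-i\theta}\varphi$ and $e^{i\theta}\psi$ solve the linear system in (2), with $\varphi\to(1,0)$ as $x\to-\infty$ and $\psi\to(0,1)$ as $x\to+\infty$. They are analytic for $\lambda$ in the upper half plane $\mathbf C^+$ and smooth up to $\mathbf R$.

For fixed $(x,t)$ these vectors have expansions in $1/\lambda$, with leading terms $(1,0)$ and $(0,1)$, which can be differentiated in $x$ and $\lambda$. We have $u=2i\lim_{\lambda\to\infty}\lambda\psi_1$. The function $a=\det[\varphi\ \ \psi]$ depends only on $\lambda$ and tends to $1$ at infinity. For real $\lambda$,
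$$\varphi=a\psi^\perp+be^{2i\theta}\psi,\qquad \psi=-a\varphi^\perp+b^*e^{-2i\theta}\varphi,\qquad |a|^2+|b|^2=1,\tag{6}$$
where $b(\lambda)$ is a Schwartz function. From $\partial_x|\varphi|^2=-4\,\mathrm{Im}\lambda\,|\varphi_2|^2$ and its analog for $\psi$, we get $|\varphi|\le1$ and $|\psi|\le 1$ for $\mathrm{Im}\lambda\ge0$.

Put $y=x/(2t)$ and $L=\log t$.

**Theorem 4.** *Let $u$ be a Schwartz solution. Let $I$ be a compact interval such that $a(\lambda)\neq0$ whenever $\mathrm{Im}\lambda\ge0$ and $-2\,\mathrm{Re}\lambda\in I$. Then, uniformly for $y\in I$ as $t\to+\infty$,*
$$u\sim t^{-1/2}e^{i(ty^2+2\nu(y)L)}\sum_{n\ge0}\frac{w_n(y,L)}{t^n},\qquad \nu(y)=-\frac1{2\pi}\log|a(-y/2)|.\tag{7}$$
*Each $w_n$ is a polynomial in $L$ with coefficients smooth in $y$. The term $w_0$ is independent of $L$, and $|w_0|^2=\nu$. The expansion can be differentiated term by term.*

*Proof.* The hypothesis remains true for a slightly larger interval, which we use without changing notation. Let $\lambda_0=-y/2$, with range $[s_-,s_+]$, and let $v=t^{1/2}e^{-ity^2}u$, viewed as a function of $y$ and $t\ge2$.

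(i) *Bounds on the derivatives of $v$.* We use a $\bar\partial$ formulation in the spirit of [10]. The zeros of $a$ in $\overline{\mathbf C^+}$ form two compact sets $Z_-$ and $Z_+$, lying to the left and to the right of the strip $s_-\le\mathrm{Re}\lambda\le s_+$. Choose smooth cutoffs $\chi_\pm$ equal to $1$ near $Z_\pm$, with compact supports on the corresponding sides of the strip.

Choose a smooth function $d$ on $\overline{\mathbf C^+}$ that is nonzero off $Z_-$, equals $a$ on a rectangle with base on $\mathbf R$ surrounding $\mathrm{supp}\,\chi_-$, and equals $1$ for $\mathrm{Re}\lambda\ge s_-$ and for large $|\lambda|$. Such a function is obtained by cutting off $\log a$ in a simply connected band around the three nonreal sides of the rectangle.

Let $\varphi^0$ and $\psi^0$ be the values of $\varphi$ and $\psi$ at $x=t=0$, and define
$$G=\begin{bmatrix}\varphi^0/a&\psi^0\end{bmatrix}\begin{bmatrix}d&0\\0&1/d\end{bmatrix}\begin{bmatrix}1&-\chi_-\beta_-\\-\chi_+\beta_+&1\end{bmatrix},\qquad 
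\beta_+=\frac{\psi^{0\dagger}\varphi^0}{a|\psi^0|^2},\quad \beta_-=\frac{\varphi^{0\dagger}\psi^0}{a|\varphi^0|^2}.$$
Near $Z_+$ the columns of $G$ are $\psi^{0\perp}/|\psi^0|^2$ and $\psi^0$. Near $Z_-$ they are $\varphi^0$ and $-\varphi^{0\perp}/|\varphi^0|^2$. Hence $G$ is smooth and bounded, with $\det G=1$. The matrix $G^{-1}\bar\partial G$ has compact support. It has only a $(2,1)$-entry on $\mathrm{supp}\,\chi_+$ and only a $(1,2)$-entry on $\mathrm{supp}\,\chi_-$, and it is diagonal elsewhere.

Let $\Phi$ be the fundamental matrix for (2) with $\Phi(0,0,\lambda)$ equal to the identity matrix $\mathbf 1$. It is entire in $\lambda$ and satisfies $\Phi(\lambda)^{-1}=\Phi(\lambda^*)^\dagger$. With $\vartheta=2t(\lambda-\lambda_0)^2=\theta+x^2/(8t)$, put
$$M=e^{-ix^2\sigma_3/(8t)}\,\Phi\, G\,e^{i\vartheta\sigma_3},\qquad W=e^{-i\vartheta\sigma_3}(G^{-1}\bar\partial G)e^{i\vartheta\sigma_3},$$
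so that $\bar\partial M=MW$. Since $|e^{2i\vartheta}|=\exp[-8t\,\mathrm{Im}\lambda\,(\mathrm{Re}\lambda-\lambda_0)]$, the matrix $W$ is bounded uniformly in $y$ and $t$.

The matrix $M$ is also uniformly bounded. On $\mathbf R$ this holds because $\Phi$ is unitary. Off the supports of $\chi_\pm$, the columns of $M$ are $\varphi d/a$ and $\psi/d$, up to unimodular factors in their entries. In a rectangle around either support, one column is $\varphi$ or $\psi$, up to such factors. The other column has bounded boundary values and a bounded $\bar\partial$-derivative, so it is bounded by the Cauchy–Pompeiu formula and the maximum principle.

Extend $G$ to the lower half plane by $G(\lambda)=[G(\lambda^*)^\dagger]^{-1}$. The same bounds hold there. For real $s$ we have $G(s-i0)=G(s+i0)H(s)^{-1}$, where $H=G(s+i0)^\dagger G(s+i0)$ is positive definite. By (6), $H-\mathbf 1$ is a Schwartz function.

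To remove this jump, write $s=\mathrm{Re}\lambda$ and $\langle s\rangle=(1+s^2)^{1/2}$, and multiply $G$ in $\mathbf C^+$ on the right by
$$\mathbf 1+\omega\big(t\langle s\rangle\,\mathrm{Im}\lambda\big)\,\big(H(s)^{-1}-\mathbf 1\big).$$
Here $0\le\omega\le1$ is smooth, $\omega(0)=1$, and $\omega=0$ on $[1,\infty)$. This changes $G$ only in the layer $0\le\mathrm{Im}\lambda\le 1/(t\langle s\rangle)$, where $e^{\pm2i\vartheta}$ is bounded. The new $M$ is continuous on $\mathbf C$, and $M$ and $M^{-1}$ remain uniformly bounded. In the layer, each $s$-derivative of $G^{-1}\bar\partial G$ is $O(t\langle s\rangle^{-2})$.

The operator $D=\partial_s-4t\partial_x$ annihilates $\vartheta$. Therefore, for every $j$,
$$\int_{\mathbf C}|D^jW|\,dA=O(1),\qquad \sup_\lambda\int_{\mathbf C}\frac{|D^jW(\zeta)|}{|\lambda-\zeta|}\,dA(\zeta)=O(L).$$
For $k\ge1$ the matrix $(D^kM)M^{-1}$ is continuous, vanishes at $\lambda=\infty$, and satisfies
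$$\bar\partial\big[(D^kM)M^{-1}\big]=\sum_{j<k}\binom kj (D^jM)(D^{k-j}W)M^{-1}.$$
The Cauchy–Pompeiu formula and induction give $D^kM=O(L^k)$.

The same formula applied to $M-\mathbf 1$ yields
$$e^{-ity^2}u=\frac{2i}{\pi}\int_{\mathbf C}(MW)_{12}\,dA.$$
We have $\partial_y=(\partial_s-D)/2$, and $s$-derivatives integrate to zero. Hence $\partial_y^kv=O(t^{1/2}L^k)$ for every $k$. Conservation of mass bounds $v$ in $L^2(I)$. Interpolating between these two bounds, we obtain
$$\partial_y^kv=O(t^\varepsilon)\quad\text{for all }k\ge0\text{ and }\varepsilon>0.\tag{8}$$

(ii) *The expansion.* As in [15], we write (1) as $iv_t+v_{yy}/(4t^2)+2|v|^2v/t=0$. Then
$$(|v|^2)_t=-\frac{\mathrm{Im}(v^*v_{yy})}{2t^2}.\tag{9}$$
By (8), $|v|^2=\nu+O(t^{-1+\varepsilon})$ in every $C^k(I)$ for some smooth function $\nu$. The function $w=ve^{-2i\nu L}$ satisfies
$$w_t=\frac{2i}{t}(|w|^2-\nu)w+\frac{i}{4t^2}(\partial_y+2i\nu'L)^2w.\tag{10}$$
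Hence $w=w_0(y)+O(t^{-1+\varepsilon})$, with $|w_0|^2=\nu$.

Suppose $w$ has an expansion of the stated form with error $O(t^{-n+\varepsilon})$ in every $C^k(I)$. Integrating (9) from infinity expands $|w|^2-\nu$ with error $O(t^{-n-1+\varepsilon})$. Integrating (10) then does the same for $w$. This proves the expansion, and (10) justifies differentiating it in $t$.

(iii) *The value of $\nu$.* Fix $\lambda\in\mathbf C^+$ and let $y$ lie in a compact subset of the interior of $I$. By (8), $u=O(t^{-1/2+\varepsilon})$ and $u_x^*+iyu^*=O(t^{-3/2+\varepsilon})$. Variation of constants in $\partial_x\varphi_2=2i\lambda\varphi_2-u^*\varphi_1$ gives $\varphi_2=O(t^{-1/2+\varepsilon})$, and similarly $\psi_1\to0$.

The function $\varphi_2+iu^*\varphi_1/(2\lambda+y)$ is annihilated by $\partial_x-2i\lambda$ up to $O(t^{-3/2+3\varepsilon})$, so it is of that size. Since $\partial_x\varphi_1=u\varphi_2$, we get
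$$\partial_y\varphi_1=-\frac{2i\nu}{2\lambda+y}\,\varphi_1+o(1).\tag{11}$$

Fix $y$, and pass to a sequence $t\to\infty$ along which $\varphi_1\to f$ and $\psi_2\to g$ locally uniformly in $\mathbf C^+$. The boundary values then converge weak-$*$, and $fg=a$. The function $e^{2i\theta}\psi_1$ is bounded and tends to zero in the quadrant $\mathrm{Re}\lambda>\lambda_0$, $\mathrm{Im}\lambda>0$. Thus the first equation in (6) gives $f=ag^*$ a.e. on $(\lambda_0,\infty)$. Similarly, the second gives $g=af^*$ a.e. on $(-\infty,\lambda_0)$. Hence, a.e. on $[s_-,s_+]$, we have $|f|=|a|$ to the right of $\lambda_0$ and $|f|=1$ to the left.

Do this for two values $y_1<y_2$ along a common sequence. By (11) the limits satisfy
$$f(\lambda;y_2)=f(\lambda;y_1)\exp\left(-2i\int_{y_1}^{y_2}\frac{\nu(y)\,dy}{2\lambda+y}\right).$$
Taking the modulus of the boundary values for $-2\lambda\in(y_1,y_2)$ gives $|a(\lambda)|=e^{-2\pi\nu(-2\lambda)}$. ∎

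## 4. PROOFS OF THEOREMS 1 AND 2

We first show that a single relation forces a finite transcendence degree.

**Lemma 1.** *Consider a field with commuting derivations $\partial_x,\partial_t$ and a conjugation commuting with them. Let $K_0\supset\mathbf C$ be a subfield stable under all three, and let $q$ and $r=q^*$ satisfy (1). If the $x$-derivatives $q^{(j)},r^{(j)}$, $j\ge0$, are algebraically dependent over $K_0$, then for some $N$ both $q^{(N)}$ and $r^{(N)}$ are rational over $K_0$ in the derivatives of lower order.*

*Proof.* Take a relation $P=0$ of least order $n$, and of least degree for that order. Replacing $P$ by $P+P^*$ or $i(P-P^*)$, we may assume $P=P^*$. By minimality, the value $S$ of $\partial P/\partial q^{(n)}$ is nonzero. The equations $\partial_x^2P=0$ and $\partial_tP=0$ express $Sq^{(n+2)}+S^*r^{(n+2)}$ and $Sq^{(n+2)}-S^*r^{(n+2)}$ in terms of lower derivatives. ∎

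Next, define polynomials $\tau_n(s)$ by $\tau_{-1}=0$, $\tau_0=s$, and
$$\tau_n=\Big(1-\frac1{3n}\Big)\left[\Big(1-\frac5{3n}\Big)\tau_{n-2}+\frac1n\sum_{j=0}^{n-1}\binom{n-1}{j}^{-1}\tau_j\,\tau_{n-1-j}\right],\qquad n\ge1.\tag{12}$$
Up to normalization, this is the Goulden–Jackson recurrence for triangulations [12]. The treatment of products of divergent series below is in the manner of [5].

**Lemma 2.** *The series $\mathcal T(z,s)=\sum_{n\ge0}n!\,\tau_n(s)z^n$ and its $s$-derivatives are algebraically independent over $\mathbf C(z,s)$.*

*Proof.* The $\tau_n$ are nonzero and have nonnegative coefficients. For $0<s\le1$ put $\tilde\tau_n=n^{1-s}\tau_n(s)$. For $n\ge3$, separating the terms $j=0$ and $j=n-1$ in (12) gives
$$\tilde\tau_n=A_n\tilde\tau_{n-2}+B_n\tilde\tau_{n-1}+E_n,\qquad 0\le E_n\le Cn^{-2}\max_{1\le j<n}\tilde\tau_j^2.$$
Here $A_n=1-2s/n+O(n^{-2})$ and $B_n=2s/n+O(n^{-2})$ are positive, and all constants are uniform in $s$. The bound on $E_n$ uses $\sum_{j=1}^{n-2}\binom{n-1}j^{-1}=O(1/n)$.

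Since $\tilde\tau_1,\tilde\tau_2=O(s)$ and $\sum n^{-2}<\infty$, induction gives an $s_0>0$ such that $\tilde\tau_n\le1$ for $s\le s_0$. Dropping $E_n$ gives a positive lower bound. Thus
$$c(s)\,n^{s-1}\le\tau_n(s)\le n^{s-1},\qquad c(s)>0,\quad 0<s\le s_0.\tag{13}$$
By positivity and Cauchy's estimates, each derivative $\tau_n^{(j)}$ is bounded on $[0,s_0/2]$ uniformly in $n$.

Suppose $P(z,s,\mathcal T,\dots,\partial_s^m\mathcal T)=0$, where $P\neq0$ has least degree in its last $m+1$ arguments. Its partial derivatives in those arguments do not all vanish at $\mathcal T$. Let $h$ be their least order in $z$, and let $q_j(s)$ be their coefficients of $z^h$.

Expand $P$ about the truncation of $\mathcal T$ at degree $h$, and take the coefficient of $z^{n+h}$ for large $n$. The linear terms contribute $n!\sum_jq_j\tau_n^{(j)}+O((n-1)!)$. The higher terms contain at least two factors of index greater than $h$. They contribute $O((n-1)!)$, by repeated use of $\sum_{j=l}^{N-l}j!(N-j)!=O((N-l)!)$. Therefore
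$$\sum_jq_j(s)\,\partial_s^j\,(n\tau_n)=O(1)\quad\text{on }[0,s_0/2].$$

Choose $[s_1,s_3]\subset(0,s_0/2)$ on which the leading coefficient of this nonzero operator does not vanish, and let $s_1<s_2<s_3$. On that interval $n\tau_n$ is within $O(1)$ of the kernel of the operator. The kernel is a finite-dimensional space of analytic functions, on which the supremum norms over $[s_1,s_2]$ and $[s_1,s_3]$ are equivalent. Hence $n\tau_n(s_3)\le Cn\tau_n(s_2)+C$, which contradicts (13). ∎

Assume now that $b\not\equiv0$. We claim that $\log|a|$ has a nonzero third derivative somewhere on the set $\{\lambda\in\mathbf R:a(\lambda)\ne0\}$. Otherwise it is a polynomial on each component of that set. It tends to $-\infty$ at a finite endpoint and to $0$ at infinity, so the set would be $\mathbf R$ and we would have $|a|\equiv1$.

Above a compact subinterval of that set, $a$ has only finitely many zeros. We can therefore choose $I$ in Theorem 4 so that $\nu$, $\nu'$, and $\nu'''$ have no zeros on $I$.

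Fix $y_0$ in the interior of $I$. Replace the coefficients in (7) by their Taylor series, regarded in the field $\mathsf k=\mathbf C((y-y_0))$. The sum in (7) becomes an element $\hat w$ of the ring $\mathcal F=\mathsf k[L]((1/t))$, on which $\partial_x$ and $\partial_t$ act by the chain rule. Adjoin an indeterminate $e$ having the same logarithmic derivatives as $t^{-1/2}e^{i(ty^2+2\nu L)}$, with $e^*=1/(te)$. Then $\hat u=e\hat w$ is a formal solution to (1).

**Lemma 3.** *The elements $\hat u$ and $\hat u^*$ and all their $x$-derivatives are algebraically independent over $\mathbf C(x,t)$.*

*Proof.* Suppose not. By Lemma 1, all partial derivatives of $\rho=\hat u\hat u^*$ and $p=\mathrm{Im}(\hat u_x/\hat u)$ lie in a field of finite transcendence degree over $\mathbf C$. Both $\rho$ and $p$ belong to $\mathcal F$, and
$$\rho=\frac\nu t+O(t^{-2}),\qquad p=y+\frac{\nu'L+\beta}{t}+O(t^{-2}),\qquad\beta\in\mathsf k.$$
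From (1) we have
$$\rho_t+2(\rho p)_x=0,\qquad p_t+2pp_x=(2\rho+V)_x,\qquad V=\frac{\rho_{xx}}{2\rho}-\frac{\rho_x^2}{4\rho^2}.\tag{14}$$

(i) *A change of variables.* Let $c$ be a constant indeterminate, and introduce coordinates $\eta,J$ by
$$t=J+c\nu''(\eta),\qquad x=2\big(t\eta-c\nu'(\eta)\big).$$
From now on $\mathsf k$ consists of series in $\eta-y_0$, and $\ell$ stands for $\log J$. Map $\mathcal F$ into $\mathsf k[c,\ell]((1/J))$ by substituting for $t$, expanding functions of $y=\eta-c\nu'(\eta)/t$ about $\eta$, and putting
$$L\mapsto c+\ell+\log(1+c\nu''/J).$$
This is a ring homomorphism. It commutes with the derivations if on the new ring we set
$$J\partial_x=\mathcal D:=\tfrac12\partial_\eta+\gamma\,\partial_J,\qquad \partial_t+2\eta\,\partial_x=\partial_J,\qquad\gamma:=-\tfrac12c\,\nu'''(\eta).$$

We keep the names $\rho,p,V$ for the images, and we put $R=J\rho$ and $\Pi=J(p-\eta)$. The terms containing $c$ cancel in the leading coefficient of $\Pi$, so that
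$$R=\nu+O(1/J),\qquad \Pi=\nu'\ell+\beta+O(1/J).$$
The equations in (14) become
$$R_J=-2\mathcal D\big(R\Pi/J^2\big),\qquad \Pi_J=\mathcal D\big(2R/J+V-\Pi^2/J^2\big).\tag{15}$$

(ii) *Weights.* Give weight $3$ to $c$, weight $2$ to $J$, and weight $0$ to $\ell$ and $\mathsf k$. Then $\partial_J$ lowers the weight by $2$, and $\mathcal D$ raises it by at most $1$. We claim that all terms of $R$ have weight at most $0$, and all terms of $\Pi$ have weight at most $1$.

Let $R_n$ and $\Pi_n$ be the coefficients of $J^{-n}$. The first equation in (15) expresses $(\partial_\ell-n)R_n$ through $R_j,\Pi_j$ with $j<n$. The second expresses $(\partial_\ell-n)\Pi_n$ through these and $R_n$. For $n\ge1$ the operator $\partial_\ell-n$ is invertible on polynomials in $\ell$ and preserves the degree in $c$. If the claim holds for the coefficients that occur on the right sides, those sides have weights at most $-2$ and $-1$, respectively. The claim follows by induction.

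Let $R^\circ$, $\Pi^\circ$, $V^\circ$ be the parts of weights $0$, $1$, $-2$, and put $\rho^\circ=R^\circ/J$. In the top weight, $\mathcal D$ is replaced by $\gamma\partial_J$. We can then integrate (15) in $J$, fixing the constants from the $J^0$ terms:
$$R^\circ\big(1+2\gamma\Pi^\circ/J^2\big)=\nu,\qquad \Pi^\circ=\gamma\big(2\rho^\circ+V^\circ-(\Pi^\circ)^2/J^2\big).$$
Squaring the first equation and using the second, we obtain
$$V^\circ+2\rho^\circ+\frac{J^2}{4\gamma^2}=\frac{\nu^2}{4\gamma^2(\rho^\circ)^2}.$$
Here $V^\circ$ is given by the formula in (14), with $\rho^\circ$ for $\rho$ and $\partial_\xi:=\gamma J^{-1}\partial_J$ for $\partial_x$. This is a form of the Painlevé XXXIV equation. Multiplying it by $(\rho^\circ)^2$ and applying $\partial_\xi$ gives
$$\gamma\,\rho^\circ_{\xi\xi\xi}+12\gamma\,\rho^\circ\rho^\circ_\xi+R^\circ_J=0.$$

Write $R^\circ=\sum r_nz^n$ with $z=\gamma^2/J^3$ and $r_0=\nu$. Inductively, the $r_n$ are free of $\ell$ and satisfy
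$$n\,r_n=-(3n-1)\Big[(n-1)(3n-5)\,r_{n-2}+2\sum_{j=0}^{n-1}r_jr_{n-1-j}\Big].$$
Comparing with (12), we find
$$R^\circ=-\tfrac i2\,\mathcal T(3iz,\,2i\nu).\tag{16}$$

(iii) *The contradiction.* The derivation
$$\Delta=\frac1{2i\nu'}\Big(\partial_\eta+\frac{2\nu''''}{3\nu'''}\,J\partial_J\Big)$$
preserves weights, and it satisfies $\Delta z=0$ and $\Delta(2i\nu)=1$. It is a linear combination of $\partial_x$ and $\partial_t$ over $\mathsf k(c,J)$. By our assumption, $R,\Delta R,\Delta^2R,\dots$ therefore satisfy a nontrivial polynomial relation with coefficients in $\mathsf k[c,J]$.

Take the part of highest weight in that relation and divide by a monomial in $c$ and $J$. This gives a nontrivial relation among the $\Delta^jR^\circ$ over $\mathsf k[z]$. These series have their coefficients in $\mathbf C[\nu]$. Expanding in a basis of $\mathsf k$ over $\mathbf C(\nu)$, we obtain a nontrivial relation over $\mathbf C(\nu)[z]$. Since $\nu$ is nonconstant, it is transcendental over $\mathbf C$, and (16) contradicts Lemma 2. ∎

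*Proof of Theorem 1.* All derivatives of (3) lie in a field generated by $x$, $t$, and finitely many exponentials. That field has finite transcendence degree, which proves (i).

If $b\equiv0$, then $a$ has no real zeros and finitely many zeros in $\mathbf C^+$. The Marchenko kernel then consists only of the bound-state terms, and it is shown in [3] that $u(x,0)$ has the form (3). By uniqueness for (1), $u$ is a triplet solution. So in (ii) we have $b\not\equiv0$.

Let $\mathcal W_m$ be the Wronskian with respect to $x$ of all monomials of degree at most $m$ in the quantities (4). It vanishes on any interval carrying a relation of complexity $m$. By Lemma 3, the field generated by $x$ and the $x$-derivatives of $\hat u$ and $\hat u^*$ is a rational function field whose $\partial_x$-constants are $\mathbf C$. The monomials are linearly independent over these constants, so $\mathcal W_m[\hat u]\neq0$.

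The polynomial $\mathcal W_m$ is homogeneous separately in the derivatives of $u$ and in those of $u^*$. By Theorem 4, $\mathcal W_m[u]$ is thus a nonvanishing factor times a function with an expansion in the terms $L^jt^{-n}$. The coefficients are smooth in $y$ and not all zero. Let $I_m$ be an interval on whose closure the dominant nonzero coefficient has no zeros. Then $\mathcal W_m[u]\neq0$ for $y\in I_m$ and all large $t$. ∎

*Proof of Theorem 2.* Each $\mathcal W_m[u]$ is analytic and not identically zero. Hence it vanishes on an $x$-interval only for a discrete set of times, which gives (i). For (ii), eliminate the $t$-derivatives by using (1) and its conjugate. By (i), the resulting polynomial is zero. ∎

## 5. PROOF OF THEOREM 3

Suppose first that (5) holds. Conjugating the entries of $T(\lambda^*)$ and then conjugating by $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ gives another solution to (5). Taking the sum of the two, or $i$ times their difference, we may assume $T_{22}=T_{11}^*$ and $T_{21}=-T_{12}^*$ for real $\lambda$.

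By (5), the leading coefficient of $T$ is diagonal, and so it is now invertible. The next order in $\lambda$ expresses $u_2$ and $u_2^*$ rationally through $u_1$, $u_1^*$, and the coefficients of $T$. The first equation in (5) then becomes a closed differential system for those coefficients. Hence the derivatives of $u_2$ have finite transcendence degree over those of $u_1$ and $u_1^*$. With Theorem 1(i), this proves the "only if" part of (i).

For (ii), take $t=0$ and $\lambda$ real. The matrix $T$ maps the Jost matrices of $u_1$ at $\pm\infty$ to those of $u_2$ multiplied by matrices $T_\pm(\lambda)$. Thus $T-e^{-i\lambda x\sigma_3}T_\pm e^{i\lambda x\sigma_3}\to0$ as $x\to\pm\infty$.

Apply a divided difference in $\lambda$ of order exceeding the degree of $T$. Since exponentials with distinct frequencies cannot cancel at infinity, we find $T_\pm=\mathrm{diag}\{\alpha_\pm,\alpha_\pm^*\}$ with polynomials $\alpha_\pm\not\equiv0$. As $\det T$ is independent of $x$, we have $|\alpha_+|=|\alpha_-|$. Applying $T$ to the first equation in (6) gives $b_2\alpha_-=b_1\alpha_+^*$, which proves (ii).

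It remains to prove the "if" part of (i). We use formal pseudodifferential operators, as in the symmetry approach [16]. Let $\mathcal C$ be the field of meromorphic germs in $t$ at $0$. We work inside the field of meromorphic germs at $(x,t)=(0,0)$, whose $\partial_x$-constants are $\mathcal C$.

Suppose that no $u_j$ is a triplet solution and that the family is dependent. By Theorem 2, each $u_j$ alone is independent over $\mathcal C(x)$. We may assume that $u_1,\dots,u_n$ is a minimal dependent family over $\mathcal C(x)$, so $n\ge2$. Let $K'$ be generated over $\mathcal C(x)$ by the derivatives of $u_j,u_j^*$ with $j<n$, and let $K$ be generated by all the derivatives. By Lemma 1, $K$ has finite transcendence degree over $K'$.

(a) *An intertwining operator.* Write $\partial=\partial_x$ and $\mathbf u_j=(u_j,u_j^*)$. Take Kähler differentials over $\mathcal C(x)$. From (1) we have $\partial_t\,d\mathbf u_j=\mathcal L_j\,d\mathbf u_j$, where
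$$\mathcal L=\begin{bmatrix}i\partial^2+4iqr&2iq^2\\-2ir^2&-i\partial^2-4iqr\end{bmatrix}.$$
Lemma 1 gives $\mathcal A\,d\mathbf u_n=\sum_{k<n}\mathcal B_k\,d\mathbf u_k$, where $\mathcal A$ and $\mathcal B_k$ are $2\times2$ differential operators over $K$ and $\mathcal A$ is monic. Some $\mathcal B_k$ is nonzero, because $u_n$ alone is independent. Fix that $k$.

Extend scalars from $K[\partial]$ to the skew field $K((\partial^{-1}))$. The components of $d\mathbf u_j$ with $j<n$ then form a basis. Applying $\partial_t$ to the expression for $d\mathbf u_n$ in that basis, we see that $\mathcal G=\mathcal A^{-1}\mathcal B_k$ satisfies
$$\mathcal G_t=\mathcal L_n\mathcal G-\mathcal G\mathcal L_k.\tag{17}$$

(b) *Its action on squared eigenfunctions.* The Riccati equation
$$f_x=-r+2i\lambda f-qf^2\tag{18}$$
has a formal solution $f=\sum_{m\ge1}h_m\lambda^{-m}$. Here $h_m$ equals $(2i)^{-m}r^{(m-1)}$ plus terms of lower order and of degree at least three. It yields the formal solution
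$$(\phi_1,\phi_2)=(1,f)\exp\Big(-i\theta+\sum_{m\ge1}p_m\lambda^{-m}\Big)$$
to the system in (2), where the $p_m$ are analytic germs with $\partial_xp_m=qh_m$. Direct substitution shows that $E=(\phi_1^2,-\phi_2^2)$ satisfies $E_t=\mathcal LE$.

Put $e_0(\lambda)=e^{-2i\theta}$. Let $S=\mathbf 1+O(\partial^{-1})$ be the matrix operator whose first column maps $e_0$ to $E$, and whose second column is obtained by conjugation and interchange of rows. Then $S_t=\mathcal LS-S\,i\sigma_3\partial^2$. We attach the index $j$ to $f$, $E$, and $S$ when they correspond to $u_j$.

By (17), the operator $\mathcal G_0=S_n^{-1}\mathcal GS_k$ satisfies $(\mathcal G_0)_t=[i\sigma_3\partial^2,\mathcal G_0]$. Comparing highest orders shows that its off-diagonal entries vanish. A diagonal entry $\Gamma$ satisfies $\Gamma_t=\pm i(2\Gamma_x\partial+\Gamma_{xx})$, so its coefficients lie in $\mathcal C[x]$. The two diagonal entries are conjugates of each other, so both are nonzero. Let $\Gamma$ be the first.

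The $p_m$ belonging to $u_k$ are algebraically independent over $K'$. Otherwise, the Kolchin–Ostrowski theorem [14] would make a nontrivial $\mathcal C$-linear combination of the $qh_m$ an $x$-derivative in $K'$. Its variational derivative with respect to $r$ would vanish. This is impossible, since the variational derivative of $qh_m$ has linear part a nonzero multiple of $q^{(m-1)}$.

Consequently, one of these $p_m$ is transcendental over $K$. Adjoin to $K$ all $p_m$ and $p_m^*$ belonging to $u_k$ and $u_n$. Choose a transcendence basis among them that contains this $p_m$, and let $\delta$ be the partial derivative with respect to it. The commutator of $\delta$ and $\partial$ vanishes on $K$ and on the basis, so it is zero. Hence $\delta$ maps every adjoined element into $\mathcal C$.

It follows that $\delta S_j=S_j\,\mathrm{diag}\{c_j,\tilde c_j\}$, where $c_j$ and $\tilde c_j$ have negative order and coefficients independent of $x$, and $c_k\ne0$. Applying $\delta$ to $\mathcal GS_k=S_n\mathcal G_0$ gives $\Gamma c_k=c_n\Gamma$. Therefore $\Xi=\Gamma^{-1}\partial\,\Gamma$ commutes with $c_k$.

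The coefficients of $\Xi$ are independent of $x$, since the highest one depending on $x$ would give a nonzero leading term in $[\Xi,c_k]$. They are independent of $t$ because $\Xi_t=i[\partial^2,\Xi]=0$. The leading coefficient of $\Gamma$ is independent of $x$, so $\Xi=\partial+O(\partial^{-1})$.

Thus $\Gamma e_0(\lambda)$ is an eigenfunction of $\partial$, and it solves the free Schrödinger equation. This means $\Gamma e_0(\lambda)=g\,e_0(\mu)$, where $g\neq0$ and $\mu=\lambda+O(1/\lambda)$ belong to $\mathbf C((1/\lambda))$. We conclude that
$$\mathcal B_kE_k(\lambda)=g\,\mathcal AE_n(\mu)\neq0.\tag{19}$$

(c) *A Möbius relation.* Let $\mathbf F=K(\lambda,\mu)\subset K((1/\lambda))$. We claim that (18) has no solution algebraic over $\mathbf F$, either for $(u_k,\lambda)$ or for $(u_n,\mu)$. Such a solution would be a Puiseux series in $1/\lambda$ whose coefficients are algebraic over a finitely generated field. By dominant balance, (18) has only two Puiseux solutions, namely $f$ and one whose reciprocal has the same form with $q$ in place of $r$. In both cases the coefficients have infinite transcendence degree over $\mathbf C$, which proves the claim.

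Let $\mathcal V_k$ be the $\mathbf F$-span of $\phi_1^2,\phi_1\phi_2,\phi_2^2$ for $(u_k,\lambda)$. Let $\mathcal V_n$ be $g$ times the analogous span for $(u_n,\mu)$. Both are three-dimensional and $\partial$-stable.

Neither has a proper nonzero $\partial$-stable subspace. A stable line is spanned by a quadratic form whose roots would be algebraic solutions to (18), a root at infinity being excluded by $q\ne0$. A stable plane has a stable orthogonal line with respect to the discriminant, which is invariant because $X$ is traceless.

By (19), the two spaces intersect nontrivially, so they coincide. Hence $\mathbf F(f_k(\lambda))=\mathbf F(f_n(\mu))$, and these two generators are related by a Möbius transformation $T\in GL_2(\mathbf F)$. Since $f_k$ is transcendental over $\mathbf F$, comparing the Riccati equations in $x$ and in $t$ gives
$$T_x=X_n(\mu)T-TX_k(\lambda)+\kappa T,\qquad T_t=Y_n(\mu)T-TY_k(\lambda)+\tilde\kappa T,\tag{20}$$
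where $2\kappa=(\det T)_x/\det T$ and $2\tilde\kappa=(\det T)_t/\det T$.

(d) *Conclusion.* Suppose $\mu-\lambda$ is nonconstant. Embed $\mathbf C(\lambda,\mu)$ in $\mathbf C((\zeta))$ so that $\mu-\lambda$ has a pole. In transcendence degree one, use a pole on the corresponding curve; in degree two, use $\lambda=1/\zeta$ and $\mu=e^\zeta$. By linear disjointness, this embeds $\mathbf F$ in $K((\zeta))$.

Use the $\zeta$-adic absolute value, which $\partial_x$ and $\partial_t$ do not increase. Let $\|T\|$ be the largest absolute value of an entry of $T$. By the first equation in (20), the diagonal entries times $\mu-\lambda$, and the off-diagonal entries times $\mu+\lambda$, have absolute value at most $\|T\|$.

Since $|\mu-\lambda|>1$, an off-diagonal entry attains $\|T\|$, and so $|\mu+\lambda|\le1$. Thus $|\mu|=|\lambda|>1$ and $|\lambda^2+\mu^2|=|\lambda|^2$. The same entry of the second equation in (20) gives $|\lambda^2+\mu^2|\le|\lambda|$, a contradiction. Hence $\mu=\lambda$.

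Rescale $T$ so that its entries are coprime polynomials in $\lambda$. By (20), $\kappa$ and $\tilde\kappa$ are then polynomials in $\lambda$. They are bounded at $\lambda=\infty$, so they are half the logarithmic derivatives of the leading coefficient of $\det T$. Dividing $T$ by a square root of that coefficient, we obtain (5) on an open set.

There $T=\Phi_nT_0(\lambda)\Phi_k^{-1}$ for some matrix $T_0(\lambda)$. This formula extends $T$ analytically to the whole $xt$-plane, and the extension remains polynomial in $\lambda$. Hence $u_k$ and $u_n$ are Darboux equivalent. ∎

## 6. EXAMPLES

We end with three examples that illustrate the hypotheses and conclusions of Section 2.

**Example 1.** For $u(x,0)=\kappa\,\mathrm{sech}\,x$ with $\kappa>0$, it is known [19] that $|b(\lambda)|=|\sin\pi\kappa|/\cosh\pi\lambda$. If $\kappa$ is an integer, $u$ is a triplet solution. Otherwise Theorem 1(ii) applies, although $u$ is elementary at $t=0$. Thus a closed form at a single time does not imply (3).

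**Example 2.** For $\kappa>0$, let $u_\kappa$ be the Schwartz solution with no bound states and with $b/a=\kappa e^{-\lambda^2}$. Its Riemann–Hilbert problem is uniquely solvable for all real $x$ and $t$ [4,20]. The jump matrix depends holomorphically on $(x,t)$ for $|\mathrm{Im}\,t|<1/4$, so $u_\kappa$ is analytic. By Theorem 2, it has no closed form on any open set.

Different values of $\kappa$ give different $|b|$. A translation by $(x_0,t_0)$ multiplies $b$ by $e^{2i\lambda x_0+4i\lambda^2t_0}$, which is not rational unless $x_0=t_0=0$. By Theorem 3, all translates of all the $u_\kappa$, with their conjugates and $x$-derivatives, are algebraically independent. In particular, $u_\kappa$ satisfies no algebraic differential-difference equation beyond the consequences of (1).

**Example 3.** The rogue wave of infinite order [6] is a global smooth solution to (1), after a rescaling of time. At every time it satisfies an algebraic differential equation in $x$ of fixed order and degree. It decays like $|x|^{-3/4}$, so it has finite mass and is not a triplet solution. Hence rapid decay cannot be replaced by finite mass in Theorem 1. We do not know the weakest sufficient rate of decay.
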